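\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\vol}{\operatorname{vol}}

\title{Non-crossing Chords and Mutations of Block Diagonal Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
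Clarke, Higashitani and Mohammadi proved that the block diagonal matching field polytopes of a Grassmannian are connected by combinatorial mutations which pass only through matching field polytopes. We give a short proof that treats all Grassmannians and all steps at once. We attach a chord of a polygon to each vertex, and show that every point of the polytope is a convex combination of vertices whose chords do not cross. Each mutation acts linearly on such combinations. The argument applies to the larger family of matching fields indexed by arc permutations, and shows directly that they give rise to toric degenerations.
\end{abstract}

\tableofcontents

\section{Introduction}

One way to study a projective variety is to deform it, in a flat family over the affine line, to a toric variety. Such a toric degeneration turns the degree and the Hilbert polynomial into invariants of a polytope. The Grassmannian $\Gr(k,n)$ has many toric degenerations, and one would like to know how their polytopes are related. A natural tool for comparing them is combinatorial mutation, a piecewise linear operation which comes from the work of Akhtar, Coates, Galkin and Kasprzyk on mirror symmetry \cite{ACGK}.

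A matching field, in the sense of Sturmfels and Zelevinsky \cite{SZ}, selects one term from each maximal minor of a generic $k\times n$ matrix. The exponents of these terms are the vertices of a polytope, which for the diagonal terms is the Gelfand-Tsetlin polytope. Mohammadi and Shaw \cite{MoSh} introduced the block diagonal matching fields $\MB_0,\dots,\MB_n$ as a source of toric degenerations of $\Gr(3,n)$, and Clarke and Mohammadi \cite{CM} treated arbitrary $k$. Our purpose is to give a simple proof of the following theorem of Clarke, Higashitani and Mohammadi.

\begin{theorem}[{\cite[Theorem~2]{CHM}}]\label{thm:main}
Fix $k\le n$ and $0\le \ell,m\le n$. There is a sequence of combinatorial mutations from $P_{\MB_\ell}$ to $P_{\MB_m}$ in which every polytope is the polytope of a coherent matching field for $\Gr(k,n)$.
\end{theorem}

The proof in \cite{CHM} starts with $k=3$, where it uses three separate constructions, each with its own projections and tables of vertices. Convexity is deduced from four lemmas on vertices and edges, and the result is then extended to larger $k$. Clarke, Mohammadi and Zaffalon \cite{CMZ} index matching fields by permutations and obtain mutations for a pattern-avoiding class, in the setting of partial flag varieties. Kowaki \cite{Kow} gives a shorter argument for $k=3$. It divides an arrangement of tropical lines into six regions, checks three cases, and appeals to \cite[Lemma~3]{CHM}.

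We use essentially the tropical maps of \cite{CHM}, written without projections as in \cite{Kow}, and the indexing by permutations from \cite{CMZ}. Exchanges of entries between two vertices also appear in \cite{CHM,Kow}. What we add is the observation that the relevant permutations are the \emph{arc permutations} studied by Elizalde and Roichman \cite{ER}. For these, all the exchanges are one operation, which replaces the diagonals of a quadrilateral by two opposite sides. This shortens the chords, as in the classical proof of Kempe's theorem on non-crossing graphs, see \cite[Theorem~2.2]{HMSV}. It follows that all the polytopes are linear images of one set of non-crossing weightings, and the tropical maps carry one image to the next. We therefore never have to examine edges, rule out new vertices or reduce to $k=3$. Running the same argument with integer weights gives the algebraic application.

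\begin{corollary}\label{cor:toric}
Let $\Lambda$ be the matching field of an arc permutation, for instance a block diagonal matching field or an intermediate matching field of \cite{CHM}. For every matrix $M$ inducing $\Lambda$, the initial ideal $\init_{\wb_M}(G_{k,n})$ of the Pl\"ucker ideal equals the toric ideal $J_\Lambda$.
\end{corollary}

In \cite{CHM}, such degenerations are deduced from a general criterion, \cite[Theorem~1]{CHM}. We do not need this criterion, but for completeness we prove it in the following form.

\begin{theorem}\label{thm:criterion}
Let $\Lambda$ be a coherent matching field, induced by $M$, whose polytope is connected to the Gelfand-Tsetlin polytope by combinatorial mutations. Then $\Gr(k,n)$ has a toric degeneration to the normal toric variety of $P_\Lambda$. Moreover, $\init_{\wb_M}(G_{k,n})=J_\Lambda$ if and only if $P_\Lambda$ has the integer decomposition property.
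\end{theorem}

In \cite{CHM,CMZ} the last equality of ideals is asserted without the condition on $P_\Lambda$. We prove it unconditionally only for the matching fields of Corollary~\ref{cor:toric}, and we explain why in Remark~\ref{rem:normal}.

\medskip
\noindent{\bf Structure of the paper.}
In \S\ref{sec:prelim} we fix notation and introduce the matching fields of arc permutations. In \S\ref{sec:mutations} we prove Theorem~\ref{thm:main}, using no outside results. In \S\ref{sec:toric} we prove Corollary~\ref{cor:toric} and Theorem~\ref{thm:criterion}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and assume that $2\le k<n$. In the other cases there is only one matching field, or the polytopes are points.

\subsection{Combinatorial mutations}

We equip $\RR^N$ with the lattice $\ZZ^N$ and the standard inner product.

\begin{definition}
A primitive vector $w\in\ZZ^N$ and a lattice polytope $F\subset w^\perp$ determine the \emph{tropical map}
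\[
\varphi_{w,F}(u)=u-\min\{\langle f,u\rangle : f\in F\}\,w .
\]
If $P$ is a lattice polytope containing the origin and $\varphi_{w,F}(P)$ is convex, then $\varphi_{w,F}(P)$ is called a \emph{combinatorial mutation} of $P$.
\end{definition}

The map $\varphi_{w,F}$ is a bijection of both $\RR^N$ and $\ZZ^N$, with inverse $\varphi_{-w,F}$. As in \cite{CHM}, polytopes are considered up to unimodular equivalence. Our proof only needs translations by lattice vectors.

\subsection{Matching fields and their polytopes}

\begin{definition}
A \emph{matching field} $\Lambda$ assigns to each $k$-subset $I\subset[n]$ an ordering $(j_1,\dots,j_k)$ of its elements, called the \emph{tuple} of $I$. We identify this tuple with the $0/1$ matrix $v_I=e_{1,j_1}+\dots+e_{k,j_k}\in\RR^{k\times n}$. The \emph{matching field polytope} $P_\Lambda$ is the convex hull of the points $v_I$. A matrix $M\in\RR^{k\times n}$ \emph{induces} $\Lambda$ if, for each $I$, the tuple of $I$ is the unique ordering that minimises $m_{1,j_1}+\dots+m_{k,j_k}$. If such a matrix exists then $\Lambda$ is \emph{coherent}.
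\end{definition}

\begin{definition}
Let $0\le\ell\le n$. In the \emph{block diagonal matching field} $\MB_\ell$, the tuple of $I=\{i_1<\dots<i_k\}$ is $(i_2,i_1,i_3,\dots,i_k)$ if $|I\cap[\ell]|=1$, and is $(i_1,i_2,i_3,\dots,i_k)$ otherwise. We call $P_{\MB_0}$ the \emph{Gelfand-Tsetlin polytope}.
\end{definition}

\subsection{Arc permutations and intermediate matching fields}

We write permutations of $[n]$ as words.

\begin{definition}[see \cite{CMZ}]
For a permutation $\sigma$, let $\MB^\sigma$ be the matching field in which the tuple of $I=\{i_1<\dots<i_k\}$ lists $i_1$ and $i_2$ in the order in which they occur in $\sigma$, followed by $i_3,\dots,i_k$. We denote its polytope by $P^\sigma$ and its vertices by $v^\sigma_I$.
\end{definition}

Since $|I\cap[\ell]|=1$ means $i_1\le\ell<i_2$, we have
\[
\MB_\ell=\MB^{\sigma_\ell}\quad\text{for}\quad \sigma_\ell=(\ell+1,\dots,n,1,\dots,\ell).
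\]
Each $\MB^\sigma$ is coherent. Indeed, let $m_{1,j}=0$, let $-m_{2,j}$ be the position of $j$ in $\sigma$, and let $m_{r,j}=-jn^{r-2}$ for $r\ge3$. For $r\ge 3$, distinct entries of row $r$ differ by at least $n^{r-2}$, while the earlier rows can change the weight by at most $(n-1)(1+n+\dots+n^{r-3})<n^{r-2}$. So the minimum puts $i_k,\dots,i_3$ in rows $k,\dots,3$, and puts in row $2$ whichever of $i_1,i_2$ comes later in $\sigma$.

Now label the corners of a regular $n$-gon by $1,\dots,n$ in cyclic order.

\begin{definition}
An \emph{arc} is a set of cyclically consecutive corners. Following \cite{ER}, we call $\sigma$ an \emph{arc permutation} if the letters of each of its prefixes form an arc. The \emph{chord} of $I=\{i_1<\dots<i_k\}$ is the segment $c(I)$ joining $i_1$ and $i_2$, and its \emph{tail} is $\{i_3,\dots,i_k\}$. Two chords \emph{cross} if they are of the form $pr$ and $qs$ with $p<q<r<s$.
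\end{definition}

Every $\sigma_\ell$ is an arc permutation.

\begin{example}\label{ex:running}
For $\Gr(3,5)$, moving the letter $1$ to the front gives the arc permutations
\[
\sigma_1=23451,\quad 23415,\quad 23145,\quad 21345,\quad 12345=\sigma_0 .
\]
The step from $23145$ to $21345$ changes the tuples $(3,1,4)$ and $(3,1,5)$ to $(1,3,4)$ and $(1,3,5)$. These are the tuples with chord $13$. The only tuple whose chord crosses $13$ is $(2,4,5)$.
\end{example}

\section{Mutations between matching field polytopes}\label{sec:mutations}

\subsection{The sequence of mutations}

Every step of the sequence is an instance of the following statement, which we prove in \S\ref{sec:convexity}.

\begin{proposition}\label{prop:swap}
Let $\sigma$ and $\tau$ be arc permutations that differ by swapping two adjacent letters. Then $P^\tau$ is equal to $P^\sigma$ or is a combinatorial mutation of it.
\end{proposition}

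\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:swap}, it suffices to join each arc permutation $\sigma$ to $\sigma_0$ by adjacent swaps through arc permutations. This connectivity is known \cite{ER}, and can be seen as follows. Read letters modulo $n$, and let $s$ be the first letter of $\sigma$. An arc that contains $s$ but not $s-1$ has the form $\{s,\dots,s+h\}$, so $\sigma$ begins with $s,s+1,\dots,s+h,s-1$ for some $h\ge0$. Move $s-1$ to the front, one place at a time. Each new prefix is an arc starting at $s-1$. Now repeat with $s-2$, $s-3$, and so on. Once the letters $n,n-1,\dots,1$ have been moved to the front in succession, we have reached $\sigma_0$.
\end{proof}

One round of this procedure takes $\sigma_{\ell+1}$ to $\sigma_\ell$. The matching fields that it passes through are the intermediate matching fields $\MB^\lambda_\ell$ of \cite{CHM}.

\subsection{Uncrossing and convexity}\label{sec:convexity}

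A \emph{weighting} is a family $t=(t_I)$ of non-negative real numbers indexed by the $k$-subsets of $[n]$. It is \emph{non-crossing} if no two sets of positive weight have crossing chords. This condition does not depend on a permutation. We write
\[
v^\sigma(t)=\sum_I t_I\,v_I^\sigma ,
\]
and note that the total weight $\sum_I t_I$ is the sum of the first row of $v^\sigma(t)$.

\begin{lemma}\label{lem:uncross}
Let $\sigma$ be an arc permutation. For every weighting $t'$ there is a non-crossing weighting $t$ with $v^\sigma(t)=v^\sigma(t')$. If $t'$ is integral then $t$ can be chosen integral.
\end{lemma}

\begin{proof}
The weightings $t$ with $v^\sigma(t)=v^\sigma(t')$ form a compact set. Among them, or among the integral ones, choose $t$ to minimise $\sum_I t_I\operatorname{length}(c(I))$. Suppose that two sets $I$ and $J$ of positive weight have chords $pr$ and $qs$ respectively, where $p<q<r<s$. Write their tuples as $(i,j,\dots)$ and $(i',j',\dots)$.

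No arc meets $\{p,q,r,s\}$ in exactly $\{p,r\}$ or exactly $\{q,s\}$. So the first two of these four letters in $\sigma$ belong to different chords. Hence both $i$ and $i'$ precede both $j$ and $j'$ in $\sigma$.

The chords $ij'$ and $i'j$ are opposite sides of the quadrilateral $pqrs$. Give the tail of $J$ to the one that contains $s$, and the tail of $I$ to the other, whose endpoints are at most $r$. This defines two $k$-subsets $I'$ and $J'$, whose tuples begin with $(i,j')$ and $(i',j)$. Comparing rows, we get
\begin{equation}\label{eq:exchange}
v^\sigma_I+v^\sigma_J=v^\sigma_{I'}+v^\sigma_{J'} .
\end{equation}
Subtract $\min(t_I,t_J)$ from the weights of $I$ and $J$, and add it to the weights of $I'$ and $J'$. This preserves $v^\sigma(t)$ and integrality. By the triangle inequality, two opposite sides of a convex quadrilateral have smaller total length than its diagonals. This contradicts the choice of $t$.
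\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
Write $\sigma=A\,a\,b\,B$ and $\tau=A\,b\,a\,B$, where the words $A$ and $B$ may be empty. Define
\[
w=e_{1,b}+e_{2,a}-e_{1,a}-e_{2,b},\qquad f=\sum_{i\in A}e_{1,i}-\sum_{j\notin B}e_{2,j}.
\]
Then $w$ is primitive and $\langle f,w\rangle=0$, so $F=\conv\{0,f\}$ gives the tropical map
\[
\varphi(u)=u-\min\{0,\langle f,u\rangle\}\,w .
\]
We have $v^\tau_I=v^\sigma_I+w$ if $c(I)=ab$, and $v^\tau_I=v^\sigma_I$ otherwise. Since the first entry of a tuple of $\MB^\sigma$ precedes the second in $\sigma$, we also have
\[
\langle f,v^\sigma_I\rangle=
\begin{cases}
-1&\text{if } c(I)=ab,\\
\phantom{-}1&\text{if $c(I)$ joins a letter of $A$ to a letter of $B$},\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]

Every chord from $A$ to $B$ crosses $ab$. Indeed, $A$, $A\cup\{a\}$ and $A\cup\{b\}$ are arcs, so if $A$ is non-empty then $a$ and $b$ are its two neighbours on the polygon. Hence a non-crossing weighting $t$ cannot give positive weight both to a vertex of value $-1$ and to a vertex of value $1$. It follows that $-\min\{0,\langle f,v^\sigma(t)\rangle\}=\sum_{c(I)=ab}t_I$, that is,
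\begin{equation}\label{eq:key}
\varphi(v^\sigma(t))=v^\tau(t)\quad\text{for every non-crossing weighting } t.
\end{equation}
Let $t$ range over the non-crossing weightings of total weight $1$. By Lemma~\ref{lem:uncross}, the point $v^\sigma(t)$ ranges over $P^\sigma$ and the point $v^\tau(t)$ ranges over $P^\tau$. Therefore $\varphi(P^\sigma)=P^\tau$, which is convex.

It remains to place the origin. The chords of $k$-subsets are exactly the segments with both endpoints in $[n-k+2]$. If $P^\sigma\ne P^\tau$ then $ab$ is one of them, and since $n>k$ there is another one with endpoint $a$. A vertex $v_0$ with that chord satisfies $\langle f,v_0\rangle=0$. So $\varphi(P^\sigma-v_0)=P^\tau-v_0$, and $P^\sigma-v_0$ contains the origin.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}[Continuation of Example~\ref{ex:running}]
Let $\sigma=23145$ and $\tau=21345$. The chord $13$ separates $A=\{2\}$ from $B=\{4,5\}$. For $I=\{1,3,4\}$ and $J=\{2,4,5\}$, equation \eqref{eq:exchange} reads
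\begin{align*}
(3,1,4)+(2,4,5)&=(2,1,4)+(3,4,5)&&\text{for }\sigma,\\
(1,3,4)+(2,4,5)&=(2,3,4)+(1,4,5)&&\text{for }\tau .
\end{align*}
The two polytopes thus use the two pairs of opposite sides of the quadrilateral $1234$.
\end{example}

\begin{remark}
One may prefer to mutate full-dimensional polytopes, as is done in \cite{CHM}. If $\langle f,\cdot\rangle$ does not take both signs on $P^\sigma$, then $\varphi$ acts on $P^\sigma$ as a unimodular linear map. Otherwise, choose $I$ with chord $ab$ and $J$ with a chord from $A$ to $B$. Subtracting \eqref{eq:exchange} for $\sigma$ from \eqref{eq:exchange} for $\tau$ writes $w$ as a sum of differences of common vertices of $P^\sigma$ and $P^\tau$. So the two polytopes have the same affine span, and $\varphi$ restricts to a mutation within this span.
\end{remark}

\section{Toric degenerations of \texorpdfstring{$\Gr(k,n)$}{Gr(k,n)}}\label{sec:toric}

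\subsection{Matching field ideals}

Let $\KK$ be a field and $X$ a $k\times n$ matrix of variables. The Pl\"ucker ideal $G_{k,n}\subset\KK[p_I]$ is the kernel of the map sending $p_I$ to the minor of $X$ on the columns $I$. The image of this map is the Pl\"ucker algebra $R$. We give the minors degree one and write $H(d)=\dim R_d$. The \emph{matching field ideal} $J_\Lambda$ is the kernel of the map sending $p_I$ to the term of its minor with exponent $v_I$. A matrix $M$ inducing $\Lambda$ defines the weight vector $\wb_M=(\langle M,v_I\rangle)_I$, and initial forms consist of the terms of lowest weight.

Let $\Sigma_d(\Lambda)$ be the set of sums of $d$ vertices of $P_\Lambda$, with repetition allowed. The polytope $P_\Lambda$ has the \emph{integer decomposition property} if $\Sigma_d(\Lambda)=dP_\Lambda\cap\ZZ^{k\times n}$ for all $d$.

We use two standard facts. First, $\init_{\wb_M}(G_{k,n})\subseteq J_\Lambda$ by \cite[Lemma~11.3]{Stu}. The quotients by these ideals have Hilbert functions $H(d)$ and $|\Sigma_d(\Lambda)|$, so
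\begin{equation}\label{eq:count}
\init_{\wb_M}(G_{k,n})=J_\Lambda\iff |\Sigma_d(\Lambda)|=H(d)\ \text{ for all } d .
\end{equation}
Second, we have
\begin{equation}\label{eq:GT}
|\Sigma_d(\MB_0)|=|dP_{\MB_0}\cap\ZZ^{k\times n}|=H(d),
\end{equation}
since all three count the semistandard $k\times d$ tableaux with entries in $[n]$, see \cite[Chapter~14]{MS}.

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
Let $\sigma$ and $\tau$ be as in Proposition~\ref{prop:swap}. By \eqref{eq:key} and the integral case of Lemma~\ref{lem:uncross}, the bijection $\varphi$ takes $\Sigma_d(\MB^\sigma)$ onto $\Sigma_d(\MB^\tau)$. Every arc permutation is joined to $\sigma_0$ by such steps, so $|\Sigma_d(\Lambda)|=|\Sigma_d(\MB_0)|$. Now apply \eqref{eq:GT} and \eqref{eq:count}.
\end{proof}

\subsection{Arbitrary coherent matching fields}

For Theorem~\ref{thm:criterion} we need three further results.
\begin{itemize}
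\item[(a)] Given two distinct tuples of a coherent matching field, one can replace some entry of the first by the different entry in the same position of the second, and obtain a tuple of the matching field. This is a form of the linkage property \cite{SZ,BZ}, see also \cite[Lemma~3.4]{LS}.
\item[(b)] Let $S\subset\ZZ^N$ be finite with convex hull $Q$. The number of sums of $m$ elements of $S$ is asymptotic to $\vol(Q)\,m^{\dim Q}$, where the lattice generated by $S-S$ has covolume one \cite[Theorem~4.16]{Stu}.
\item[(c)] If the initial algebra of $R$ for a monomial order is finitely generated, then it is the special fibre of a flat family over the affine line whose other fibres are isomorphic to $R$ \cite[\S2]{CHV}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $P=P_\Lambda$. Tropical maps preserve the lattice and commute with dilation, so $|dP\cap\ZZ^{k\times n}|=H(d)$ by \eqref{eq:GT}. By (a), the lattice $L$ generated by the differences of vertices of $P$ is generated by vectors of the form $e_{r,j}-e_{r,j'}$. Hence $L$ contains every integer vector in its real span. Measuring volume with respect to $L$, we get $H(m)\sim\vol(P)\,m^{\dim P}$.

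Choose a monomial order which, in each degree, prefers monomials of lower $M$-weight. Let $S_d$ be the set of exponents of initial monomials of elements of $R_d$. Then $|S_d|=H(d)$ and $S_d\supseteq\Sigma_d(\Lambda)$. Fix $d\ge1$ and let $Q=\conv(S_d)\supseteq dP$. Sums of $m$ elements of $S_d$ lie in $S_{md}$, so there are at most $H(md)$ of them. By (b), this forces $\dim Q=\dim P$. Then $S_d-S_d$ generates $L$, and (b) gives $\vol(Q)\le\vol(dP)$. Therefore $Q=dP$, and comparing cardinalities gives $S_d=dP\cap\ZZ^{k\times n}$.

The initial algebra of $R$ is thus the Ehrhart ring of $P$. This ring is finitely generated and defines the normal toric variety of $P$, so (c) gives the degeneration. The last assertion follows from \eqref{eq:count}, because $\Sigma_d(\Lambda)$ is a subset of $dP\cap\ZZ^{k\times n}$, which has $H(d)$ elements.
\end{proof}

\begin{remark}\label{rem:normal}
The proof of \cite[Theorem~1]{CHM} compares the degrees of $\init_{\wb_M}(G_{k,n})$ and $J_\Lambda$, which does not by itself exclude embedded components. The proof in \cite{CMZ} rests on the assertion that all matching field polytopes have the integer decomposition property. We do not use this assertion because of the following example, which is built from a non-normal stable set polytope \cite[Theorem~3.6]{MOS}.

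Let $k=10$ and $n=20$, and let $\Gamma$ be a disjoint union of two $5$-cycles on $[10]$. Put $m_{i,i}=m_{i,10+i}=0$, put $m_{i,j}=-1$ for distinct non-adjacent $i,j\in[10]$, and let all other entries be $10$. Let $\Lambda$ be induced by a small generic perturbation of this matrix. For $C\subseteq[10]$, consider the ordering
\[
u_C=\sum_{i\in C}e_{i,i}+\sum_{i\notin C}e_{i,10+i},
\]
which has weight $0$. If $C$ is a clique of $\Gamma$, then any other ordering of the same set uses an entry $10$ and so has positive weight. If $C$ is not a clique, then a transposition gives weight $-2$. Thus $u_C$ is a vertex of $P_\Lambda$ exactly when $C$ is a clique. Half the sum of the $u_C$ over the ten edges of $\Gamma$ is the lattice point $\sum_i(e_{i,i}+4e_{i,10+i})$ of $5P_\Lambda$. Writing it as a sum of five vertices would partition $\Gamma$ into five cliques, but each $5$-cycle needs three.

We do not claim that this polytope is mutation equivalent to the Gelfand-Tsetlin polytope. We leave open whether the hypothesis of Theorem~\ref{thm:criterion} implies the integer decomposition property. This question does not affect Theorem~\ref{thm:main} or Corollary~\ref{cor:toric}.
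\end{remark}

\begin{thebibliography}{99}

\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin, and A.~M. Kasprzyk. Minkowski polynomials and mutations. \emph{SIGMA}, 8:094, 2012.

\bibitem{BZ} D.~Bernstein and A.~Zelevinsky. Combinatorics of maximal minors. \emph{J. Algebraic Combin.}, 2:111--121, 1993.

\bibitem{CHM} O.~Clarke, A.~Higashitani, and F.~Mohammadi. Combinatorial mutations and block diagonal polytopes. arXiv:2010.04079.

\bibitem{CM} O.~Clarke and F.~Mohammadi. Toric degenerations of Grassmannians and Schubert varieties from matching field tableaux. arXiv:1904.00981.

\bibitem{CMZ} O.~Clarke, F.~Mohammadi, and F.~Zaffalon. Toric degenerations of partial flag varieties and combinatorial mutations of matching field polytopes. arXiv:2206.13975.

\bibitem{CHV} A.~Conca, J.~Herzog, and G.~Valla. Sagbi bases with applications to blow-up algebras. \emph{J. Reine Angew. Math.}, 474:113--138, 1996.

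\bibitem{ER} S.~Elizalde and Y.~Roichman. Arc permutations. arXiv:1210.6056.

\bibitem{HMSV} B.~Howard, J.~Millson, A.~Snowden, and R.~Vakil. The ideal of relations for the ring of invariants of $n$ points on the line. arXiv:0909.3230.

\bibitem{Kow} N.~Kowaki. Tropical hyperplane arrangements and combinatorial mutations of the matching field polytopes of Grassmannians. arXiv:2405.15215.

\bibitem{LS} G.~Loho and B.~Smith. Matching fields and lattice points of simplices. arXiv:1804.01595.

\bibitem{MOS} K.~Matsuda, H.~Ohsugi, and K.~Shibata. Toric rings and ideals of stable set polytopes. arXiv:1603.01850.

\bibitem{MS} E.~Miller and B.~Sturmfels. \emph{Combinatorial Commutative Algebra}. Springer, 2005.

\bibitem{MoSh} F.~Mohammadi and K.~Shaw. Toric degenerations of Grassmannians from matching fields. arXiv:1809.01026.

\bibitem{Stu} B.~Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.

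\bibitem{SZ} B.~Sturmfels and A.~Zelevinsky. Maximal minors and their leading terms. \emph{Adv. Math.}, 98:65--112, 1993.

\end{thebibliography}

\end{document}
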